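\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\ETH}{\textsf{ETH}}
\newcommand{\SETH}{\textsf{SETH}}
\newcommand{\SI}{$k$-\textsf{SetIntersection}}

\title{Panchromatic and Threshold Graphs from Linear Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bukh, Karthik and Narayanan used algebraic geometry to construct two kinds of bipartite graphs that arise in hardness of approximation. We give short constructions of both.
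\begin{itemize}
\item Panchromatic Graphs: We obtain these, with any constant gap, from Gaussian elimination and interpolation in characteristic two. The same construction gives the exact constants of the original theorem if one counting lemma is replaced by an application of the Lang--Weil estimate.
\item Threshold Graphs: We obtain these, with the original constants, from Gaussian elimination and Chebyshev's inequality.
\end{itemize}
Our constructions work for every large number of vertices, are sound for every outcome of the random choices, and use only logarithmically many random bits. The applications to parameterized set intersection follow from the elementary construction.
\end{abstract}

\maketitle

\section{Introduction}

Reductions in parameterized and fine-grained complexity often use a gadget graph whose common neighbourhoods have prescribed sizes. Lin~\cite{Lin} asked for \emph{threshold graphs}, which create a gap in a problem that has none. Karthik and Manurangsi~\cite{KM} asked for \emph{panchromatic graphs}, which remove the colours from a coloured problem, and they constructed such graphs for two colours.

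Bukh, Karthik and Narayanan~\cite{BKN} answered both questions by taking the neighbourhood of each vertex to be the zero set of a random polynomial. Their analysis has three parts. Dimension theory and B\'ezout's theorem show that a random system of equations very rarely has too many solutions. The Lang--Weil estimate shows that it has the largest permitted number with constant probability. A computation of high moments gives the lower bound needed for threshold graphs. Our aim here is to replace each of these parts by a short elementary argument.

\subsection{Our Contributions}

Formal definitions are given in Section~\ref{sec:graphs}. The first result is the main existence theorem of~\cite{BKN}.

\begin{theorem}[Informal version of Theorem~\ref{thm:pan}]\label{thm:intropan}
For all $k,\lambda\ge2$ there is a constant $t$ such that, for every large $n$, some bipartite graph between $k$ colour classes of size $n$ and a further set of size $n$ has the following properties. Any $k$ vertices of different colours have at most $t$ common neighbours, with equality in a constant fraction of cases. Any $k$ coloured vertices that repeat a colour have at most $t/\lambda$ common neighbours.
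\end{theorem}

\begin{theorem}[Informal version of Theorem~\ref{thm:thr}]\label{thm:introthr}
For every $k$ and every large $n$, there is a bipartite graph with parts $A$ and $B$ of size $n$ in which any $k$ vertices of $A$ have at least $n^{1/(k+1)}/2$ common neighbours, while any $k+1$ have at most $k^{O(k)}$.
\end{theorem}

We prove both theorems without algebraic geometry, and we deduce from the first the lower bounds of~\cite{BKN} for \SI.

One point about constants should be made clear. Our elementary proof of Theorem~\ref{thm:intropan} gives $t=D^k$ for any power of two $D\ge\lambda2^{k^2}$, whereas the formal statement in~\cite{BKN} has $D=\lambda(k^2+2)$. The size of $t$ plays no part in the applications. We nevertheless prove the theorem for every $D\ge\lambda k^2$, so as to recover that statement in full. The construction is the same, but this refinement uses the Lang--Weil estimate once, in Lemma~\ref{lem:splitall}.

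\subsection{Our Techniques}

\subsubsection*{Upper bounds}
Fix linear forms $\ell_1,\ell_2,\dots$ in $k$ variables, any $k$ of which are independent, and consider linear combinations of powers $\ell_j^{e_j}$ with \emph{distinct} exponents $e_j$. Gaussian elimination turns $k$ independent combinations into $k$ polynomials whose top-degree parts are powers of different forms. After a change of variables, the equations read $X_i^{d_i}=(\text{terms of lower degree})$, and such a system is easily seen to have at most $d_1\cdots d_k$ solutions. A Vandermonde matrix supplies $n$ combinations with the necessary independence. There are thus no exceptional sets of vertices whose probability has to be estimated.

\subsubsection*{Lower bounds}
For panchromatic graphs, we work in characteristic two and let all exponents be powers of two. The solutions of a system then form a vector space over $\F_2$. A basis of a full-sized solution space imposes exactly as many linear conditions as there are free coefficients, so we can count the systems with the maximum number of solutions by counting bases. For threshold graphs, we place boundedly many independent graphs side by side, after which a variance bound is enough.

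\subsubsection*{Earlier work}
We keep from~\cite{BKN} the idea that the vertices of one colour share a polynomial of high degree and differ in low degree. Lemma~\ref{lem:splitall} and the reduction in Section~\ref{sec:hard} are shortened forms of arguments given there. Elimination among powers with distinct exponents comes from the subspace evasive sets of Dvir and Lovett~\cite{DL}, and Guruswami and Wang~\cite{GW} took those exponents to be powers of the characteristic. Blagojevi\'c, Bukh and Karasev~\cite{BBK} built $K_{s,t}$-free graphs by pairing a nondegenerate polynomial map with a family of independent vectors, as we do in Lemma~\ref{lem:family}; our vectors are those of a BCH code. Lemma~\ref{lem:count} is a case of the standard footprint bound~\cite{GH}.

Lemma~\ref{lem:split} is a multivariate form of Ore's correspondence between subspaces and additive polynomials~\cite{Ore}. Counting split univariate polynomials by their roots is the method of~\cite{KM}, and it also appears in recent work of Pohoata, Tidor and Yu~\cite{PTY} on $K_{2,t+1}$-free graphs. Taranchuk~\cite{Tar} treats their problem using additive polynomials in one variable. Graphs of polynomial functions serve as neighbourhoods in~\cite{KM,Con}.

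\subsection{Organization of Paper}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:graphs} states the results. Section~\ref{sec:zeros} contains the lemmas on polynomials, and Section~\ref{sec:cons} the two constructions. Section~\ref{sec:hard} gives the application, and Section~\ref{sec:open} two questions.

\section{Preliminaries}\label{sec:prelim}

We write $N(U)$ for the common neighbourhood of a set of vertices $U$. All parameters other than $n$ and $q$ are fixed, and implied constants may depend on them.

Throughout, $q$ is a large power of two. Polynomials lie in $\F_q[X_1,\dots,X_k]$, degree means total degree, and zeros are counted in $\F_q^k$. By the Schwartz--Zippel lemma, a nonzero polynomial of degree at most $D$ has at most $Dq^{k-1}$ zeros.

For distinct $u_1,u_2,\ldots\in\F_q$, of which we need only boundedly many, put
\[
\ell_j=X_1+u_jX_2+\dots+u_j^{k-1}X_k .
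\]
Any $k$ of these forms are linearly independent, by the Vandermonde determinant. Given a linear form $L$ and an integer $d\ge1$, we say that $f$ is \emph{led by} $L^d$ if $\deg(f-L^d)<d$.

A polynomial is \emph{additive} if it is an $\F_q$-linear combination of the monomials $X_i^{2^e}$ with $e\ge0$. Such a polynomial satisfies $f(x+y)=f(x)+f(y)$. If $L$ is a linear form then $L^{2^e}$ is additive, so linear changes of variables preserve additivity.

Our algorithms use $\F_q$ and one extension $\F_{q^c}$, with $q^c\le n^{3/2}$. The irreducible polynomials defining these fields can be found by sieving, and the arithmetic of $\F_q$ tabulated, in time $q^{c+o(1)}$. After this, each field operation takes constant time.

\section{Panchromatic and Threshold Graphs: Definitions and Results}\label{sec:graphs}

The following are the balanced cases of the definitions in~\cite{BKN}. Given disjoint sets $A_1,\dots,A_k$, we call a $k$-set \emph{panchromatic} if it meets each of them.

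\begin{definition}
A bipartite graph with parts $A=A_1\dot\cup\cdots\dot\cup A_k$ and $B$, where $|A_1|=\dots=|A_k|=|B|=n$, is \emph{$(n,k,t,s,p)$-panchromatic} if the following hold.
\begin{description}
\item[Completeness] Each panchromatic $k$-set $U$ has $|N(U)|\le t$, and equality holds for at least a $p$-fraction of them.
\item[Soundness] Each other $k$-set $U\subset A$ has $|N(U)|\le s$.
\end{description}
\end{definition}

\begin{definition}
A bipartite graph with parts $A$ and $B$ of size $n$ is an \emph{$(n,k,t,s)$-threshold graph} if the following hold.
\begin{description}
\item[Completeness] Each $k$-set $U\subset A$ has $|N(U)|\ge t$.
\item[Soundness] Each $(k+1)$-set $U\subset A$ has $|N(U)|\le s$.
\end{description}
\end{definition}

Panchromatic graphs are trivial for $k=1$: join all of $A$ to the same $t$ vertices.

\begin{theorem}\label{thm:pan}
Fix integers $k,\lambda\ge2$ and $D\ge\lambda k^2$, and put $t=D^k$ and $p=1/(4\cdot t!)$. For every large $n$, one can sample in time $O(n^2)$, from $O(\log n)$ random bits, a bipartite graph $G$ between $A=A_1\dot\cup\cdots\dot\cup A_k$ and $B$, with $|A_i|=|B|=n$, such that:
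\begin{enumerate}
\item in every outcome, $|N(U)|\le t$ for all panchromatic $k$-sets $U$, and $|N(U)|\le t/\lambda$ for all other $k$-sets $U\subset A$;
\item each fixed panchromatic $k$-set $U$ has $|N(U)|=t$ with probability at least $2p$;
\item $G$ is $(n,k,t,t/\lambda,p)$-panchromatic with probability at least $p$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:thr}
Fix $k\ge1$ and put $d=(k+1)^2+1$. For every large $n$, one can sample in time $O(n^2)$, from $O(\log n)$ random bits, a graph that is an $(n,k,n^{1/(k+1)}/2,d^{k+1})$-threshold graph with probability $1-o(1)$. Soundness holds in every outcome.
\end{theorem}

Theorem~\ref{thm:pan} with $D=\lambda(k^2+2)$ contains \cite[Theorem~3.3]{BKN}, and Theorem~\ref{thm:thr} contains \cite[Theorem~3.4]{BKN}. Those results are stated for a sequence of values of $n$ and use $O(n\log n)$ random bits.

\section{Zero Sets of Polynomials with Prescribed Leading Terms}\label{sec:zeros}

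We begin with the upper bound that takes the place of B\'ezout's theorem.

\begin{lemma}\label{lem:count}
If $f_1,\dots,f_k$ are led by $L_1^{d_1},\dots,L_k^{d_k}$, where $L_1,\dots,L_k$ are linearly independent, then they have at most $d_1\cdots d_k$ common zeros.
\end{lemma}

\begin{proof}
Change variables so that $L_i=X_i$, and let $Z$ be the set of common zeros. On $Z$, a monomial divisible by $X_i^{d_i}$ agrees with a polynomial of smaller degree. By induction on degree, every polynomial agrees on $Z$ with a linear combination of the $d_1\cdots d_k$ monomials divisible by no $X_i^{d_i}$. Every function $Z\to\F_q$ is given by a polynomial, and these functions form a space of dimension $|Z|$.
\end{proof}

Next we build a large family of polynomials to which this bound applies. Let $c,h$ be positive integers and $m=ch$. Let $\varphi_1,\dots,\varphi_m$ be led by $\ell_1^{e_1},\dots,\ell_m^{e_m}$, where $e_1<\dots<e_m$. Identify $\F_{q^c}$ with $\F_q^c$ as a vector space, and for $a\in\F_{q^c}$ put
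\begin{equation}\label{eq:family}
v(a)=(a,a^2,\dots,a^h)\in\F_q^m,\qquad P_a=\sum_{j=1}^m v_j(a)\,\varphi_j .
\end{equation}

\begin{lemma}\label{lem:family}
Let $U\subset\F_{q^c}$ have at most $h+1$ elements. Partition $U$ into $r$ classes, choose a representative of each, and let $\bar a$ denote the representative of the class of $a$. Then:
\begin{enumerate}
\item the $|U|-r$ vectors $v(a)-v(\bar a)$ with $a\ne\bar a$ are linearly independent over $\F_q$;
\item the polynomials $P_a-P_{\bar a}$ have the same span as some $|U|-r$ polynomials that are led by $\ell_j^{e_j}$ for distinct indices $j\in[m]$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Vandermonde vectors $(1,a,\dots,a^h)$ with $a\in U$ are independent over $\F_{q^c}$, and hence over $\F_q$. Subtracting the representatives gives~(1). By Gaussian elimination, the span of the vectors in~(1) has a basis whose last nonzero coordinates equal $1$ and lie in distinct positions. If a vector $z$ has its last nonzero coordinate $z_j=1$, then $\sum_i z_i\varphi_i$ is led by $\ell_j^{e_j}$. This gives~(2).
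\end{proof}

We now show that the bound in Lemma~\ref{lem:count} is often attained.

\begin{lemma}\label{lem:split}
Let $D=2^b\ge2$ and $t=D^k$, and let $\cP$ be the space of additive polynomials of degree less than $D$. If $g=(g_1,\dots,g_k)$ is uniform on $\cP^k$, then the polynomials $X_i^D+g_i$, $i\in[k]$, have exactly $t$ common zeros with probability at least $(1-o(1))/t!$ as $q\to\infty$.
\end{lemma}

\begin{proof}
The space $\cP$ has a basis of $M=kb$ monomials. Let $\mu(y)\in\F_q^M$ list their values at $y\in\F_q^k$. Call a sequence $(y_1,\dots,y_M)$ a \emph{frame} if $\mu(y_1),\dots,\mu(y_M)$ are linearly independent over $\F_q$.

Almost every sequence is a frame. Indeed, given fewer than $M$ points, some nonzero member of $\cP$ vanishes on all of them. If $y$ is not one of its at most $Dq^{k-1}$ zeros, then $\mu(y)$ lies outside the span of their images. So there are at least $(q^k-Dq^{k-1})^M=(1-o(1))q^{kM}$ frames.

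Evaluation on a frame is a bijection $\cP\to\F_q^M$. Hence each frame determines exactly one $g\in\cP^k$ for which all the polynomials $X_i^D+g_i$ vanish on the frame. Being additive, they also vanish on all $2^M=t$ subset sums of the frame. These sums are distinct, because their images under the additive map $\mu$ are distinct. By Lemma~\ref{lem:count}, there are no other common zeros.

A frame that determines $g$ is a sequence of distinct points among these $t$ zeros, so at most $t!$ frames determine the same $g$. Since $|\cP^k|=q^{kM}$, the lemma follows.
\end{proof}

These three lemmas suffice for Theorems~\ref{thm:intropan}, \ref{thm:introthr} and~\ref{thm:thr}, and for Section~\ref{sec:hard}. The last lemma is needed only for the smaller values of $t$ in Theorem~\ref{thm:pan}. Its proof follows \cite[Theorem~4.4]{BKN} and uses the Lang--Weil estimate~\cite{LW}: an absolutely irreducible affine variety of dimension $R$, defined over $\F_q$, has $q^R+O(q^{R-1/2})$ points over $\F_q$, where the constant depends only on its degree and the ambient dimension.

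\begin{lemma}\label{lem:splitall}
The conclusion of Lemma~\ref{lem:split} holds for every $D\ge2$ if $\cP$ is the space of all polynomials of degree less than $D$.
\end{lemma}

\begin{proof}
Let $R=k\dim\cP$ and fix $S\subset\F_q$ of size $D$. Define $g^*$ by $X_i^D+g_i^*=\prod_{s\in S}(X_i-s)$, and let $y^*=(y_1^*,\dots,y_t^*)$ list the grid $S^k$. For each pair $j<j'$, choose a coordinate $i$ in which $y_j^*$ and $y_{j'}^*$ differ, and let $\Delta(y)$ be the product of the corresponding differences $y_{j,i}-y_{j',i}$. Let $W$ be the variety of triples $(g,y,z)$ in affine $(R+kt+1)$-space satisfying
\[
y_{j,i}^D+g_i(y_j)=0\quad(i\in[k],\ j\in[t]),\qquad z\Delta(y)=1 .
\]
At the point $(g^*,y^*,1/\Delta(y^*))$, the Jacobian of these $kt+1$ equations with respect to $(y,z)$ is triangular with nonzero diagonal. By the Jacobian criterion, this point lies on a unique irreducible component of $W$ over $\overline{\F}_q$, and that component has dimension $R$. The Frobenius map fixes the point and therefore the component, which is thus defined over $\F_q$. Its degree is bounded in terms of $k$ and $D$ by B\'ezout's inequality~\cite[Example~12.3.1]{Ful}.

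By Lang--Weil, $W$ has at least $(1-o(1))q^R$ points over $\F_q$. Each consists of some $g\in\cP^k$, a list of $t$ distinct common zeros, and a value of $z$ determined by the list. By Lemma~\ref{lem:count} there are no further zeros, so each $g$ occurs at most $t!$ times. Finally, $|\cP^k|=q^R$.
\end{proof}

\section{The Constructions}\label{sec:cons}

\begin{proof}[Proof of Theorem~\ref{thm:pan}]
Let $q$ be the largest power of two with $q^k\le n$. For large $n$ we have $kn<k(2q)^k\le q^{k+1}$, so we may take $A_1,\dots,A_k$ to be disjoint $n$-subsets of $\F_{q^{k+1}}$. Define $P_a$ by~\eqref{eq:family} with $c=k+1$, $h=k-1$, $m=k^2-1$ and $\varphi_j=\ell_j^{e_j}$, where the exponents are chosen as follows.
\begin{itemize}
\item If $D$ is a power of two and $D\ge\lambda2^{k^2}$, let $e_j=2^{j-1}$ and take $\cP$ from Lemma~\ref{lem:split}.
\item Otherwise, let $e_j=j$ and take $\cP$ from Lemma~\ref{lem:splitall}.
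\end{itemize}
In either case $e_m\le D/\lambda$, and every $P_a$ belongs to $\cP$.

Choose $g_1,\dots,g_k\in\cP$ independently and uniformly, and put
\[
f_a=\ell_{m+i}^D+g_i+P_a\qquad\text{for }a\in A_i .
\]
Let $B$ consist of $\F_q^k$ and $n-q^k$ isolated vertices, and join each $a$ to the zeros of $f_a$. This takes $O(\log n)$ random bits and $O(n^2)$ time.

For~(1), let $U\subset A$ be a $k$-set with exactly $r$ colours, and choose a representative of each. Then $N(U)$ is the common zero set of the $r$ polynomials $f_{\bar a}$ and the $k-r$ differences $f_a-f_{\bar a}=P_a-P_{\bar a}$. The former are led by $\ell_j^D$ for distinct $j>m$. By Lemma~\ref{lem:family}, the latter can be replaced by polynomials led by $\ell_j^{e_j}$ for distinct $j\le m$. Lemma~\ref{lem:count} gives
\[
|N(U)|\le D^re_m^{k-r}\le t/\lambda^{k-r}.
\]

For~(2), fix $a_i\in A_i$ for each $i$. The polynomials $g_i+P_{a_i}$ are independent and uniform on $\cP$. The change of variables taking each $\ell_{m+i}$ to $X_i$ preserves $\cP$. So, by Lemma~\ref{lem:split} or Lemma~\ref{lem:splitall}, these $k$ vertices have exactly $t$ common neighbours with probability at least $(1-o(1))/t!\ge2p$.

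For~(3), let $Y\in[0,1]$ be the fraction of panchromatic $k$-sets with exactly $t$ common neighbours. Then $2p\le\E[Y]\le p+\pr(Y\ge p)$, so $\pr(Y\ge p)\ge p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thr}]
Let $q$ be the largest power of two with $dq^{k+1}\le n$. For large $n$ we have $n<d(2q)^{k+1}\le q^{k+2}$, so we may take $A$ to be an $n$-subset of $\F_{q^{k+2}}$. Let $c=k+2$, $h=k$ and $m=k(k+2)=d-2$. Independently for each $i\in[d]$, define polynomials $P_a^{(i)}$ by~\eqref{eq:family} with
\[
\varphi_j=\ell_j^{\,j+1}+\rho_{ij},
\]
where the $\rho_{ij}$ are independent uniform polynomials of degree at most one. Let $B$ be $[d]\times\F_q^k\times\F_q$, padded to size $n$ with isolated vertices. Join $a$ to $(i,x,P_a^{(i)}(x))$ for all $i$ and $x$. Again this takes $O(\log n)$ random bits and $O(n^2)$ time.

Given $U\subset A$, fix $\bar a\in U$ and let $Y_i$ be the number of common zeros of the polynomials $P_a^{(i)}-P_{\bar a}^{(i)}$, $a\in U$. Then $|N(U)|=Y_1+\dots+Y_d$. If $|U|=k+1$, Lemmas~\ref{lem:count} and~\ref{lem:family} give $Y_i\le(m+1)^k\le d^k$, which proves soundness.

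Now let $|U|=k$. By Lemma~\ref{lem:family}(1), the random parts $\sum_j(v_j(a)-v_j(\bar a))\rho_{ij}$ of the $k-1$ differences are independent uniform polynomials of degree at most one. Such a polynomial takes independent uniform values at any two distinct points. Thus $Y_i$ is a sum of $q^k$ pairwise independent indicators, each of mean $q^{1-k}$. It has mean $q$ and variance at most $q$.

Call $i$ \emph{thin} for $U$ if $Y_i<q\sqrt d/(k+2)$. Since $\sqrt d<k+2$, Chebyshev's inequality shows that this has probability $O(1/q)$. The $Y_i$ are independent, so the probability that more than $k(k+1)$ indices are thin is $O(q^{-k(k+1)-1})$. There are at most $n^k=O(q^{k(k+1)})$ choices of $U$. Hence, with probability $1-O(1/q)$, every $k$-set $U$ has at least $d-k(k+1)=k+2$ indices that are not thin. In that event,
\[
|N(U)|\ge q\sqrt d\ge qd^{1/(k+1)}>n^{1/(k+1)}/2. \qedhere
\]
\end{proof}

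\begin{remark}
For fixed parameters, both kinds of graph can be found deterministically in polynomial time, by trying all strings of $O(\log n)$ bits and testing each outcome. This answers the derandomization question of~\cite{BKN} in a weak sense.

Threshold graphs with $2^{O(k^3)}$ in place of $d^{k+1}$ need no search at all. In the last proof, let $q$ be the largest power of two with $q^{k+1}\le n$, use a single index $i$, and take $\varphi_j=\ell_j^{2^{j-1}}$. The two lemmas bound $|N(U)|$ by $2^{km}$ when $|U|=k+1$. When $|U|=k$, the set $N(U)$ corresponds to the kernel of an additive map $\F_q^k\to\F_q^{k-1}$, so it has at least $q>n^{1/(k+1)}/2$ elements.
\end{remark}

\section{Time Lower Bounds for Set Intersection}\label{sec:hard}

An instance of \SI\ with gap $\gamma>1$ is an indexed family of sets together with an integer $s$. The task is to distinguish the case where some $k$ members share at least $s$ elements from the case where any $k$ members share at most $s/\gamma$. In the \emph{coloured} version, there are $k$ families and one member must be taken from each. We use the randomized forms of the Exponential Time Hypothesis (\ETH) and its strong variant (\SETH), as in~\cite{BKN}.\footnote{The results of this section are implications. The preprint~\cite{Ring} announces a refutation of the counting version of \ETH, which would make them vacuous. The reduction below and the constructions above are unconditional.}

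The starting point, as in~\cite{BKN}, is a theorem of Karthik, Laekhanukit and Manurangsi~\cite{KLM}. It is recorded in \cite[Theorems~6.3 and~6.5]{BKN} in the equivalent language of \textsf{MaxCover}.

\begin{theorem}[\cite{KLM}]\label{thm:KLM}
Let $F$ be a computable increasing function, and consider coloured \SI\ with gap $F(k)$ and $n$ sets of each colour. Assuming \SETH, for every $k\ge2$ and $\varepsilon>0$, this problem has no randomized $O(n^{k(1-\varepsilon)})$-time algorithm. Assuming \ETH, it has no randomized $n^{o(k)}$-time algorithm. This remains true when $s=(\log n)^{O(1)}$ and the universe has at most $Cs$ elements, where $C$ does not depend on $n$.
\end{theorem}

\begin{theorem}[{\cite[Theorems~6.2 and~6.4]{BKN}}]
Both lower bounds hold for uncoloured \SI\ with gap $F(k)$, on $n$ sets over a universe of size $n^{1+o(1)}$.
\end{theorem}

\begin{proof}
Take a coloured instance as in Theorem~\ref{thm:KLM}. Sample $G$ from Theorem~\ref{thm:pan}, with an integer $\lambda\ge CF(k)$ and a power of two $D\ge\lambda2^{k^2}$. Index the sets of colour $i$ as $S_a$ with $a\in A_i$, and put $S_a'=S_a\times N(a)$. For every $k$-set $U\subset A$,
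\[
\Bigl|\bigcap_{a\in U}S_a'\Bigr|=\Bigl|\bigcap_{a\in U}S_a\Bigr|\cdot|N(U)| .
\]
For a positive instance, some $U$ makes this at least $st$ with probability at least $2p$. For a negative instance, it is always at most $st/F(k)$ when $U$ is panchromatic, and at most $Cs\cdot t/\lambda\le st/F(k)$ otherwise. So $O(1/p)$ independent calls to an algorithm for the uncoloured problem decide the coloured instance, and the reduction introduces only one-sided error.

The new instance has $kn$ sets over a universe of size $n^{1+o(1)}$. Each $N(a)$ is the kernel of an $\F_2$-linear map and has at most $Dq^{k-1}$ elements, so linear algebra lists it in time $n^{1-1/k+o(1)}$. The whole reduction therefore takes time $n^{2-1/k+o(1)}$. Since $2-1/k$ is less than both $2$ and $k$, both lower bounds carry over.
\end{proof}

\section{Open Problems}\label{sec:open}

\subsection*{Smaller constants} Additive polynomials of bounded degree are scarce, which is why our elementary argument gives $t=2^{O(k^3)}\lambda^k$. Is there an equally elementary proof with $t=(\lambda k)^{O(k)}$?

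\subsection*{Explicit panchromatic graphs} Our only random choice is that of $g_1,\dots,g_k$. Can suitable polynomials be written down directly?

\end{document}
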